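\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\hM}{{\widehat{M}}}
\newcommand{\hJ}{{\widehat{J}}}
\newcommand{\ho}{{\widehat{\omega}}}
\newcommand{\Qed}{\ \hfill \qedsymbol \bigskip}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\stab}{stab}

\begin{document}

\title{Poisson bracket invariants and the\\
inhomogeneous Cauchy--Riemann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Buhovsky, Entov and Polterovich proved that a non-zero
operation $\mu^2$ or $\mu^3$ in Lagrangian Floer homology gives lower
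bounds for the Poisson bracket invariants of the Lagrangian
submanifolds involved and of their stabilizations. We give a short
proof of this theorem. It consists of one cobordism argument and one
pointwise identity, and it keeps the symplectic form, the submanifolds
and the Floer differentials fixed. It also shows that the stabilized
bounds hold with the same constants as the unstabilized ones.
\end{abstract}

\noindent {\bf MSC classes:} 53D40, 53D12

\medskip
\noindent {\bf Keywords:} Poisson bracket invariant, Lagrangian Floer
homology, pseudo-holomorphic polygon, stabilization

\tableofcontents

\section{Introduction and main result}

\subsection{Poisson bracket invariants}

Let $(M^{2n},\omega)$ be a symplectic manifold. In \cite{BEP}
Buhovsky, Entov and Polterovich assigned numbers $pb_3$ and $pb_4$ to
triples and quadruples of compact subsets of $M$. We treat the two
cases together. Given such a collection $\cL=(L_0,\ldots,L_{k-1})$,
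call a pair $F,G\in C^\infty_c(M)$ {\it admissible} if
$$F|_{L_0}\leq 0,\qquad G|_{L_1}\leq 0,\qquad
\begin{cases}
(F+G)|_{L_2}\geq 1 & \text{for } k=3,\\
F|_{L_2}\geq 1,\ \ G|_{L_3}\geq 1 & \text{for } k=4.
\end{cases}$$
Let $pb(\cL)$ be the infimum of the uniform norm $\|\{F,G\}\|$ over
admissible pairs. In the notation of \cite{BEP} this is
$pb_3(L_0,L_1,L_2)$ or $pb_4(L_0,L_2,L_1,L_3)$. The {\it
stabilization} $\stab\cL$ is the collection of the sets
$L_j\times S^1$ in
$$(\hM,\ho):=(M\times T^*S^1,\ \omega+dr\wedge d\theta),$$
where $S^1=\R/\Z$ is the zero section $\{r=0\}$.

Lower bounds on these invariants obstruct approximation by
Poisson-commuting functions and produce Hamiltonian chords. The
stabilized bounds are the ones needed for non-autonomous flows.

\subsection{A lower bound from Lagrangian Floer homology}
\label{subsec-result}

From now on $M$ is geometrically bounded, $k=3$ or $4$, and the $L_j$
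are closed connected monotone Lagrangian submanifolds. They meet
pairwise transversally, no three have a common point, and for $k=4$ we
require $L_0\cap L_2=L_1\cap L_3=\emptyset$.

Write $A(\cL;N)$ for the supremum of the symplectic areas of $k$-gons
of Maslov index $N$ whose consecutive sides lie on
$L_0,\ldots,L_{k-1}$. A collection is {\it of finite type} if
$A(\cL;N)<+\infty$ for all $N$. The remaining hypotheses of \cite{BEP}
are these:
\begin{itemize}
\item[(F1)] $\cL$ is of finite type;
\item[(F2)] so is each cyclically consecutive pair $(L_j,L_{j+1})$;
\item[(F3)] each $L_j$ has minimal Maslov number at least $2$;
\item[(F4)] the count of holomorphic discs of Maslov index $2$ through
a generic point of $L_j$ is zero modulo $2$.
\end{itemize}
Under these hypotheses the count of holomorphic $k$-gons defines an
operation on Floer homology over $\Z_2$,
\begin{equation}\label{eq-mu}
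\mu^{k-1}: HF(L_0,L_1)\otimes\ldots\otimes HF(L_{k-2},L_{k-1})\to
HF(L_0,L_{k-1}).
\end{equation}
The $k$-gons counted have Maslov index $N_k$, where $N_3=2n$ and
$N_4=3n-1$. Put
$$A_k=A(\cL;N_k),\qquad \alpha_3=1/2,\qquad \alpha_4=1.$$

\begin{thm}\label{thm-main}
If the operation \eqref{eq-mu} is non-zero, then
$$pb(\cL)\ \geq\ pb(\stab\cL)\ \geq\ \frac{\alpha_k}{A_k}.$$
\end{thm}

The proof is given in Section~\ref{sec-application}. The main
Floer-theoretic result of \cite{BEP} is Theorem 5.6 there, the precise
form of Theorems 1.27 and 1.30.\footnote{Theorem 1.27 of \cite{BEP} is
printed with a strict inequality. The inequality proved there, and
restated in Theorem 5.6, is non-strict.} Under the same hypotheses it
asserts that
$$pb(\cL)\geq\frac{\alpha_k}{A_k},\qquad
pb(\stab\cL)\geq\frac{\alpha_k}{A'_k},\qquad\text{where}\quad
A'_k=\max_{N_k-k\leq N\leq N_k}A(\cL;N).$$
Since $A_k\leq A_k'$, Theorem~\ref{thm-main} contains all four of
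these inequalities.

\subsection{The method and earlier work}

The proof in \cite{BEP} first modifies $F$ and $G$ so that the
constraints become equalities near the $L_j$. It then deforms $\omega$
through the forms $\omega-s\,dF\wedge dG$, and a bifurcation analysis
shows that $\mu^{k-1}$ survives while the Floer differentials jump.
For the stabilization, the zero section is perturbed to $k$ generic
sections. This calls for their Floer operations, for a product formula
for $\mu^3$ (whose proof is sketched there), and for a passage to the
limit. We know of no other proof of the theorem. The deformation
method and the Lagrangian isotopies it produces are developed further
in \cite{PR,EP,EGM,Ganor}.

We need none of these steps, thanks to two observations.

\medskip\noindent{\sc Flat domains:} Realize the marked disc as a
Euclidean triangle or rectangle with coordinates $(s,t)$, and put $F$
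and $G$ into the right-hand side of the Cauchy--Riemann equation for a
map $U$. The energy density then contains $\{F,G\}$ and the divergence
$\partial_s(F\circ U)+\partial_t(G\circ U)$. The admissibility
inequalities, just as they stand, bound the integral of this
divergence from below. The right-hand side can be cut off near the
vertices, so the Floer differentials never change.

\medskip\noindent{\sc No corners in the cylinder:} The
$T^*S^1$-component of $U$ has its entire boundary on the zero section.
We treat it as a disc with one boundary point fixed. Before the
equation is perturbed there is exactly one such disc, the constant
one, and it is regular. Thus no product formula is required.

\medskip
The tools themselves are classical. Solving an inhomogeneous
Cauchy--Riemann equation by a cobordism argument is Gromov's idea
\cite{Gromov}. Identity \eqref{eq-curvature} below is the usual energy
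identity for a Hamiltonian connection, whose curvature contains a
Poisson bracket \cite[Section 8.1]{MS}, \cite[Section 8]{Seidel}.
Holomorphic curves were used to bound such curvatures from below by
Polterovich \cite{Polterovich} and, with Lagrangian boundary
conditions, by Akveld and Salamon \cite{AS}. The idea of bounding $pb$
by the area of a polygon counted by $\mu^{k-1}$ belongs to \cite{BEP}.

\bigskip\noindent{\bf Organization of the paper.}
Section~\ref{sec-prelim} fixes notation and states the standard
analysis that we quote. In Section~\ref{sec-polygons} we solve the
inhomogeneous equation, and in Section~\ref{sec-application} we deduce
Theorem~\ref{thm-main}. Section~\ref{sec-discussion} contains two
remarks.

\section{Preliminaries}\label{sec-prelim}

\subsection{Definitions and notations}

As in \cite{BEP}, $i_{\sgrad F}\,\omega=-dF$ and
$\{F,G\}=\omega(\sgrad G,\sgrad F)$. If $J$ is compatible with a
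symplectic form $\omega$ and $|\xi|^2=\omega(\xi,J\xi)$, then
\begin{equation}\label{eq-basic}
|\xi|^2+|\eta|^2=2\omega(\xi,\eta)+|\xi+J\eta|^2.
\end{equation}

By a {\it domain} we mean one of the following subsets of the plane
with the coordinate $z=s+it$:
$$P=\{s\geq 0,\ t\geq 0,\ s+t\leq 1\}\quad (k=3),\qquad
P=[0;a]\times[0;1/a],\ a>0\quad (k=4).$$
Every domain has area $\alpha_k$. Label its sides
$e_0,\ldots,e_{k-1}$ counter-clockwise, starting with the one on
$\{s=0\}$. The vertex $z_*=e_{k-1}\cap e_0$ is the {\it output} and
the other vertices are the {\it inputs}. The closed disc $\D$ with $k$
labelled, cyclically ordered boundary points is conformally equivalent
to exactly one domain.

A {\it polygon} is a continuous map $u:P\to M$, smooth away from the
vertices, with $du\in L^2$ and $u(e_j)\subset L_j$. Its symplectic
area is denoted by $\omega(u)$. Its {\it index} is its Maslov index
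minus $N_k$. This is the expected dimension of the corresponding
moduli space. Here and below the modulus $a$ is one of the unknowns
when $k=4$. By the definition of $A_k$,
\begin{equation}\label{eq-area}
\omega(u)\leq A_k\quad\text{for every polygon $u$ of index } 0.
\end{equation}

\subsection{A reminder on Floer theory}\label{subsec-reminder}

The complex $CF(L_i,L_j)$ is spanned by $L_i\cap L_j$, and its
differential $d$ counts holomorphic strips of Fredholm index $1$. The
operation \eqref{eq-mu} is induced by the chain map $\mu$ which counts
$J$-holomorphic polygons of index $0$. Conditions (F2) and (F4) serve
only to define the complexes.

We fix once and for all the structure $J$ for which \eqref{eq-mu} is
non-zero. As usual, $J$ is $\omega$-compatible and may depend on $P$
and on $z\in P$. On the strip-like end at each vertex it agrees with
the structure that defines $d$. All strips and polygons are regular,
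that is, their linearized operators are onto. The structures involved
lie in a compact family, and outside a compact subset of $M$ they
equal one geometrically bounded structure. In particular, their
metrics are uniformly equivalent.

We quote only the three analytic facts on which the construction of
$d$ and $\mu$ itself rests; see \cite{Gromov,Floer,Oh},
\cite[Chapters 3, 4 and 8]{MS} and \cite[Sections 8 and 9]{Seidel}.
They concern equations $\partial_su+J\partial_tu=Y(z,u)$ with
Lagrangian boundary conditions, possibly depending on finitely many
parameters. On each end the equation is required to be a fixed Floer
equation with non-degenerate limits and regular strips. Call such
equations {\it standard}.

\medskip\noindent{\sc Transversality:} If $Y$ can be varied freely
near some point of the graph of each solution, then for generic $Y$
all solutions are regular.

\medskip\noindent{\sc Compactness:} Consider a sequence of solutions
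with bounded energy, whose images and parameters stay in compact sets.
A subsequence converges to a solution with finitely many strips,
holomorphic discs and holomorphic spheres attached. The total index is
preserved, where a strip contributes its Fredholm index, a disc its
Maslov index, and a sphere twice its Chern number.

\medskip\noindent{\sc Gluing:} An isolated regular solution, with a
strip of index $1$ attached at a vertex, is the limit of exactly one
end of the corresponding one-dimensional space of solutions.

\section{Perturbed polygons in the stabilization}\label{sec-polygons}

Identify $T^*S^1$ with $\C/\Z$ by the coordinate $\theta-ir$, so that
the zero section is $\R/\Z$. The structure $\hJ=J\oplus i$ is
compatible with $\ho$. A {\it stabilized polygon} is a pair $U=(u,v)$,
where $u:P\to M$ is a polygon and $v:P\cong\D\to\C$ is smooth on the
closed disc and satisfies
\begin{equation}\label{eq-v}
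v(\partial P)\subset\R,\qquad v(z_*)=0.
\end{equation}
We view $U$ as a map to $\hM$. It sends $e_j$ to $L_j\times S^1$, and
$\ho(U)=\omega(u)$ by the Stokes formula. The index of $U$ is defined
to be that of $u$.

\begin{prop}\label{prop-solve}
Suppose that the operation \eqref{eq-mu} is non-zero. Let $V,W$ be
compactly supported vector fields on $\hM$, and let $\epsilon>0$. Then
there is a stabilized polygon $U:P\to\hM$ such that $\ho(U)\leq A_k$
and
$$\int_P\big|(\partial_sU-V)+\hJ(\partial_tU-W)\big|^2\,ds\,dt
\leq\epsilon.$$
\end{prop}

\noindent{\bf Proof.} {\sc Step 1: The equation.} Put $Y=V+\hJ W$, and
choose $C$ with $|Y|\leq C$ for all $P$ and $z$. Fix $\delta>0$ with
$(C\sqrt\delta+\delta)^2\leq\epsilon$. Take a smooth function
$\chi:P\to[0;1]$ which vanishes near the vertices and equals $1$ both
near the midpoints of the sides and outside a set of area $\delta$.
For $k=4$, choose it on the square and transfer it to the other
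rectangles by $(s,t)\mapsto(as,t/a)$. Consider the equation
\begin{equation}\label{eq-CR}
\partial_sU+\hJ\partial_tU=\tau\chi\cdot(Y+Z),\qquad\tau\in[0;1],
\end{equation}
for a stabilized polygon $U$. Here $Z$ is an auxiliary vector field on
$\hM$ which depends on $(\tau,P,z)$, satisfies $|Z|\leq\delta$, and is
supported in a fixed compact neighborhood of $\bigcup_j L_j\times S^1$.
For $\tau=1$ the right-hand side differs from $Y$ by at most
$C\sqrt\delta+\delta$ in $L^2(P)$. In view of \eqref{eq-area}, it
suffices to find a solution of index $0$ with $\tau=1$.

Near the vertices \eqref{eq-CR} says that $u$ is $J$-holomorphic and
$v$ is holomorphic. The customary exponential weight turns it into a
standard equation, as follows. Let $x+iy$, $y\in[0;1]$, be the
strip-like coordinates, with $x\to+\infty$ at the inputs and
$x\to-\infty$ at the output. Write $v=e^\beta w$, where $\beta$ is a
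real function equal to $x$ on the ends. Then $(u,w)$ is a map to
$M\times\C$ with boundary on the submanifolds $L_j\times\R$, and near
the vertices
$$\partial_xw+i\partial_yw+w=0.$$
This is the Floer equation of a rotation of $\C$ by one radian. Its
only chord from $\R$ to $\R$ is $0$, which is non-degenerate, and its
only strip is the constant one, which is regular. By reflection, on
each end $v$ is a Laurent series in $e^{\pi(x+iy)}$. Since $0<1<\pi$,
the function $w$ tends to $0$ at all vertices precisely when $v$
extends holomorphically over them and $v(z_*)=0$. The same expansion
identifies the kernels and the cokernels of the linearized operators
in the two descriptions. So the three facts of
Section~\ref{subsec-reminder} apply to \eqref{eq-CR}, and the strips
that occur are exactly the original strips in $M$.

\medskip\noindent{\sc Step 2: Regularity.} Fix $p>2$. On functions
satisfying \eqref{eq-v}, the operator
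\begin{equation}\label{eq-dbar}
\bar\partial:W^{1,p}(\D)\to L^p(\D)\quad\text{is an isomorphism.}
\end{equation}
This is the classical Schwarz problem: with real boundary values
$\bar\partial$ is onto, and its kernel consists of the real constants
\cite[Appendix C]{MS}.

Consequently, the solutions with $\tau=0$ are the pairs $(u,0)$, where
$u$ is a $J$-holomorphic polygon, and all of them are regular. For any
fixed $\tau$, the linearization of \eqref{eq-CR} is a compact
perturbation of the direct sum of \eqref{eq-dbar} and the
Cauchy--Riemann operator of $u$. Hence its Fredholm index is the index
of $U$.

Near the midpoint of a side, $\chi=1$ and $U$ takes values in the
region where $Z$ can be varied freely. So for generic $Z$ both the
problem with $\tau=1$ and the problem with variable $\tau$ are
regular. Let $\cM_l$ be the space of solutions $(\tau,U)$ of index
$l$. It is empty for $l\leq-2$. The space $\cM_{-1}$ is discrete and
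lies over $0<\tau<1$. The space $\cM_0$ is a $1$-manifold whose
boundary is the part lying over $\tau=0$ and $\tau=1$.

\medskip\noindent{\sc Step 3: Compactness.} By (F1), the area
$\omega(u)$ is bounded above on $\cM_{-1}\cup\cM_0$. Hence
\eqref{eq-basic} and \eqref{eq-CR} give a constant $E$ such that
$$\int_P\big(|\partial_sU|^2+|\partial_tU|^2\big)\leq
2\omega(u)+(C+\delta)^2\leq E.$$
Let $k=4$. The map $u$ takes horizontal segments to paths from $L_0$
to $L_2$, and vertical segments to paths from $L_1$ to $L_3$. These
paths have length at least some fixed $b>0$. Since $P$ has area $1$,
$$b/a\leq\int_P|\partial_su|\leq\sqrt E,\qquad
ba\leq\int_P|\partial_tu|\leq\sqrt E.$$
Thus $a$ stays in a compact subset of $(0;+\infty)$.

For both values of $k$, the functions $v$ are now bounded in
$W^{1,p}(\D)$ by \eqref{eq-dbar}. They are holomorphic near the
vertices, so the functions $w$ are bounded and decay exponentially,
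with uniform constants. Outside a fixed compact subset of $M$ the maps
$u$ are holomorphic for a geometrically bounded structure. By the
monotonicity lemma \cite{Sikorav}, their images stay in a compact set.

The compactness theorem therefore applies. In any limit the main
component has index at least $-1$, by Step 2. A non-constant strip
adds at least $1$, since it is regular. A non-constant disc or sphere
adds at least $2$, by (F3) and because the $L_j$ are monotone. The
total is at most $0$, so discs and spheres do not occur. It follows
that $\cM_{-1}$ is finite, and that $\cM_0$ is compact up to breaking
into an element of $\cM_{-1}$ and one strip of index $1$.

\medskip\noindent{\sc Step 4: Counting.} Define
$$h:CF(L_0,L_1)\otimes\ldots\otimes CF(L_{k-2},L_{k-1})\to
CF(L_0,L_{k-1})$$
by counting modulo $2$ the elements of $\cM_{-1}$ with given vertices.
Suppose that no point of $\cM_0$ lies over $\tau=1$. Then the boundary
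points of $\cM_0$ are counted by $\mu$, by Step 2. Its ends are
counted by $dh+hd$, by Step 3 and gluing. For each choice of vertices
the total number of boundary points and ends is even, so $\mu=dh+hd$.
Hence \eqref{eq-mu} is zero, a contradiction. \Qed

\section{Application to Poisson bracket invariants}
\label{sec-application}

\noindent{\bf Proof of Theorem~\ref{thm-main}.} Take a smooth
compactly supported function $\kappa:\R\to[0;1]$ with $\kappa(0)=1$.
If $(F,G)$ is admissible for $\cL$, then $(\kappa(r)F,\kappa(r)G)$ is
admissible for $\stab\cL$, and its bracket is $\kappa(r)^2\{F,G\}$.
This proves the first inequality.

Now let $(F,G)$ be admissible for $\stab\cL$, and put
$c=\max_{\hM}\{G,F\}\leq\|\{F,G\}\|$. Since $\mu\neq0$, there is a
$J$-holomorphic polygon of index $0$. It is non-constant, because the
$L_j$ have no common point. Hence $A_k>0$. Put
$\lambda=A_k/\alpha_k$, and let $U$ be given by
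Proposition~\ref{prop-solve} with $V=-\lambda\sgrad G$ and
$W=\lambda\sgrad F$. Write
$$f=F\circ U,\quad g=G\circ U,\quad
\xi=\partial_sU+\lambda\sgrad G,\quad
\eta=\partial_tU-\lambda\sgrad F.$$
By bilinearity,
\begin{equation}\label{eq-curvature}
\ho(\xi,\eta)=\ho(\partial_sU,\partial_tU)
-\lambda(\partial_sf+\partial_tg)+\lambda^2\{G,F\}\circ U.
\end{equation}

We claim that
\begin{equation}\label{eq-div}
\int_P(\partial_sf+\partial_tg)\geq2\alpha_k.
\end{equation}
Indeed, integrate $\partial_sf$ along horizontal segments and
$\partial_tg$ along vertical ones. We have $f\leq0$ on $\{s=0\}$ and
$g\leq0$ on $\{t=0\}$. For the triangle the integral is therefore at
least $\int_0^1(f+g)(s,1-s)\,ds\geq1$. For the rectangle, $f\geq1$ on
the right side and $g\geq1$ on the top side, so the integral is at
least $1/a+a\geq2$. The claim follows.

By \eqref{eq-basic}, $2\ho(\xi,\eta)\geq-|\xi+\hJ\eta|^2$. Integrating
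\eqref{eq-curvature}, and using Proposition~\ref{prop-solve} and
\eqref{eq-div}, we get
$$-\frac\epsilon2\ \leq\ \int_P\ho(\xi,\eta)\ \leq\
A_k-2\lambda\alpha_k+\lambda^2c\,\alpha_k
\ =\ -A_k+\frac{cA_k^2}{\alpha_k}.$$
Since $\epsilon>0$ is arbitrary, $c\geq\alpha_k/A_k$. \Qed

\section{Discussion}\label{sec-discussion}

\begin{rem}[Two refinements]{\rm
The proof bounds $\max\{G,F\}$ from below, and not only the uniform
norm of the bracket; compare the one-sided invariant $pb_4^+$ of
\cite{EP}. Further, nothing changes if $v$ takes values in $\C^l$. So
the bound $\alpha_k/A_k$ holds for the sets
$L_j\times\T^l\subset M\times T^*\T^l$, for every $l$.}
\end{rem}

\begin{rem}[Hamiltonian chords]{\rm
Let $k=4$ and $\mu^3\neq0$. Let $G_t$ be a compactly supported
$1$-periodic Hamiltonian on $M$ with $G_t\leq0$ on $L_1$ and
$G_t\geq1$ on $L_3$. By Theorem~\ref{thm-main} and
\cite[Theorem 1.12]{BEP}, its flow has a chord between $L_0$ and $L_2$
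of time-length at most $A_4$. The results of \cite{BEP} give the time
$A_4$ for autonomous flows and $A_4'$ for non-autonomous ones.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{AS} M.~Akveld, D.~Salamon, {\it Loops of Lagrangian
submanifolds and pseudoholomorphic discs}, Geom. Funct. Anal. {\bf 11}
(2001), 609--650.

\bibitem{BEP} L.~Buhovsky, M.~Entov, L.~Polterovich, {\it Poisson
brackets and symplectic invariants}, Selecta Math. (N.S.) {\bf 18}
(2012), 89--157. Statement numbers refer to arXiv:1103.3198.

\bibitem{EGM} M.~Entov, Y.~Ganor, C.~Membrez, {\it Lagrangian
isotopies and symplectic function theory}, Comment. Math. Helv.
{\bf 93} (2018), 829--882.

\bibitem{EP} M.~Entov, L.~Polterovich, {\it Lagrangian tetragons and
instabilities in Hamiltonian dynamics}, Nonlinearity {\bf 30} (2017),
13--34.

\bibitem{Floer} A.~Floer, {\it Morse theory for Lagrangian
intersections}, J. Differential Geom. {\bf 28} (1988), 513--547.

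\bibitem{Ganor} Y.~Ganor, {\it Poisson bracket invariants and wrapped
Floer homology}, arXiv:2410.04572.

\bibitem{Gromov} M.~Gromov, {\it Pseudo holomorphic curves in
symplectic manifolds}, Invent. Math. {\bf 82} (1985), 307--347.

\bibitem{MS} D.~McDuff, D.~Salamon, {\it $J$-holomorphic curves and
symplectic topology}, 2nd edition, AMS, 2012.

\bibitem{Oh} Y.-G.~Oh, {\it Floer cohomology of Lagrangian
intersections and pseudo-holomorphic disks I}, Comm. Pure Appl. Math.
{\bf 46} (1993), 949--993.

\bibitem{Polterovich} L.~Polterovich, {\it Gromov's K-area and
symplectic rigidity}, Geom. Funct. Anal. {\bf 6} (1996), 726--739.

\bibitem{PR} L.~Polterovich, D.~Rosen, {\it Function theory on
symplectic manifolds}, CRM Monograph Series {\bf 34}, AMS, 2014.

\bibitem{Seidel} P.~Seidel, {\it Fukaya categories and
Picard--Lefschetz theory}, EMS, 2008.

\bibitem{Sikorav} J.-C.~Sikorav, {\it Some properties of holomorphic
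curves in almost complex manifolds}, in: Holomorphic curves in
symplectic geometry, Progr. Math. {\bf 117}, Birkh\"auser, 1994,
165--189.

\end{thebibliography}

\end{document}
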